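\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newcommand{\ssi}{\subseteq_i}
\newcommand{\NP}{{\sf NP}}
\renewcommand{\P}{{\sf P}}

\title{Colouring $H$-Free Graphs with Five or More Colours}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A $k$-colouring of a graph partitions its vertices into $k$ independent sets, and {\sc $k$-Colouring} asks whether one exists. We determine the complexity of {\sc $5$-Colouring} on $H$-free graphs for every graph~$H$. The missing cases were those where $H$ consists of a $P_4$ and some shorter paths. We prove that the problem is polynomial-time solvable on $(sP_2+P_4)$-free graphs for every~$s$, which was open already for $s=1$, and that it is \NP-complete on $(P_3+P_4)$-free graphs. The algorithm rests on a packing bound, stated in terms of a blob graph. It cannot be extended to six colours unless $\P=\NP$, and so we obtain a full dichotomy for every $k\geq 5$.
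\end{abstract}

\section{Introduction}\label{s-intro}

For each $k\geq 3$ it is \NP-complete to decide whether a graph can be coloured with $k$ colours. A long line of research, surveyed in~\cite{GJPS17}, aims to find out for which graphs~$H$ the problem becomes tractable once $H$ is forbidden as an induced subgraph. For the list version with $k\geq 5$ colours this programme has been completed~\cite{CHS24,HLS22}. For the original problem with five colours, infinitely many graphs~$H$ remained.

\medskip
\noindent
{\bf Our Focus.} We settle these cases, stating one step in terms of {\it blob graphs}, introduced by Gartland et al.~\cite{GLPPR21}. The vertices of the blob graph of $G$ are the connected vertex sets of~$G$, and its independent sets are the collections of such sets that are disjoint and have no edges between them. Martin, Paulusma, Smith and van Leeuwen~\cite{MPSV22} solved {\sc Induced Disjoint Paths} in the absence of certain linear forests by branching on a constant number of small connected sets and then finding an independent set in a polynomial-size part of the blob graph. In our setting, the small connected sets come from the {\it obstacles} to an efficient algorithm instead of the pieces of a solution. Each obstacle contains a connected set of size~$3$, and we show that these sets span a part of the blob graph with no large independent set. Branching on a constant number of connected sets therefore simplifies all obstacles at once.

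\medskip
\noindent
{\bf Terminology.} Graphs are finite and simple. The notation $H\ssi G$ means that $G$ has an induced subgraph isomorphic to $H$; if it has none, then $G$ is {\it $H$-free}. We use $+$ for disjoint union, $sH$ for $s$ disjoint copies of $H$, and $P_t$ for the $t$-vertex path. A graph all of whose components are paths is a {\it linear forest}. Let $[k]=\{1,\ldots,k\}$. A {\it $k$-colouring} of $G=(V,E)$ is a map $f\colon V\to[k]$ with $f(u)\neq f(v)$ for all $uv\in E$. For fixed $k$ we study:

\begin{center}
\fbox{\parbox{0.9\textwidth}{{\sc $k$-Colouring}\\
\hspace*{4mm}{\it Instance:} a graph $G$.\\
\hspace*{4mm}{\it Question:} does $G$ have a $k$-colouring?}}
\end{center}

\noindent
A {\it list assignment} $L$ gives each vertex $v$ a set $L(v)\subseteq[k]$, and an {\it $L$-colouring} is a $k$-colouring $f$ with $f(v)\in L(v)$ for all~$v$. In {\sc List $k$-Colouring} we are given $G$ and $L$ and ask for an $L$-colouring.

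\subsection{Known Results}

We will use the following results.

\begin{theorem}\label{t-known}
Let $k\geq 5$. On $H$-free graphs, {\sc $k$-Colouring} is
\begin{enumerate}
\item[(a)] polynomial-time solvable if, for some $s\geq0$, $H\ssi sP_1+P_5$~\cite{CGKP15} or $H\ssi sP_3$~\cite{CHS24};
\item[(b)] \NP-complete if $H$ contains a cycle~\cite{EHK98}, or $K_{1,3}\ssi H$~\cite{Ho81,LG83}, or $P_6\ssi H$~\cite{Hu16}, or $P_2+P_5\ssi H$~\cite{CHSZ21}.
\end{enumerate}
\end{theorem}

\noindent
The algorithms in (a) also work with lists. Couturier et al.~\cite{CGKP15} proved that {\sc List $5$-Colouring} is \NP-complete on $(P_2+P_4)$-free graphs, so (a) covers all tractable cases of the list problem. Without lists, Hajebi, Li and Spirkl~\cite{HLS22} obtained \NP-completeness for $2P_4$-free graphs and every $k\geq 5$. These results leave the linear forests that consist of one $P_4$ and some shorter paths, at least one of which has an edge. The smallest is $P_2+P_4$, and Rz\k{a}\.zewski~\cite{Rz26} recently recorded the complexity of {\sc $5$-Colouring} on $(P_2+P_4)$-free graphs as open.

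\subsection{Our Results}

Our main result is the dichotomy for five colours.

\begin{theorem}\label{t-five}
{\sc $5$-Colouring} on $H$-free graphs is polynomial-time solvable if $H\ssi sP_1+P_5$, $H\ssi sP_3$ or $H\ssi sP_2+P_4$ for some $s\geq 0$. For every other graph $H$ it is \NP-complete.
\end{theorem}

\noindent
With one more colour the third family disappears.

\begin{theorem}\label{t-six}
Let $k\geq 6$. {\sc $k$-Colouring} on $H$-free graphs is polynomial-time solvable if $H\ssi sP_1+P_5$ or $H\ssi sP_3$ for some $s\geq 0$. For every other graph $H$ it is \NP-complete.
\end{theorem}

\noindent
The new ingredients of Theorem~\ref{t-five} are an algorithm for $H=sP_2+P_4$ and a hardness proof for $H=P_3+P_4$, which strengthens the result for $2P_4$. Theorem~\ref{t-six} needs only a second hardness proof, for $H=P_2+P_4$. This may overlap with~\cite{Rz26}, where $k$ is treated as a parameter. We include it to locate the threshold exactly and claim no priority for it.

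\medskip
\noindent
{\bf Comparison.} Assume $\P\neq\NP$. For $k\geq 6$, {\sc $k$-Colouring} and {\sc List $k$-Colouring} are tractable for the same graphs $H$. For $k=5$ they differ on infinitely many~$H$.

\medskip
\noindent
{\bf Paper Outline.} Section~\ref{s-pre} collects our tools. The algorithm is in Section~\ref{s-poly} and the two reductions are in Section~\ref{s-np}. We derive Theorems~\ref{t-five} and~\ref{t-six} in Section~\ref{s-proofs} and list some questions in Section~\ref{s-con}.

\section{Preliminaries}\label{s-pre}

Let $G=(V,E)$ be a graph and $S\subseteq V$. We write $N(v)$ for the set of neighbours of $v$, $G[S]$ for the subgraph induced by $S$, and $\omega(S)$ for the size of a largest clique in $S$. Two disjoint sets are {\it complete} to each other if all edges between them are present. The {\it co-components} of $S$ are the vertex sets of the components of the complement of $G[S]$. They are pairwise complete to each other.

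\begin{theorem}[\cite{CLS81,Se74}]\label{t-cograph}
Let $F$ be a $P_4$-free graph. If $F$ has at least two vertices, then $F$ or its complement is disconnected. Moreover, $F$ can be coloured with $\omega(V(F))$ colours in polynomial time.
\end{theorem}

We need the following form of a theorem of Ding, Seymour and Winkler.

\begin{theorem}[\cite{DSW94}]\label{t-dsw}
For all integers $a,b\geq 3$ there is an integer $g(a,b)$ such that every finite hypergraph with non-empty edges has one of the following:
\begin{enumerate}
\item[(i)] a set of at most $g(a,b)$ vertices that meets every edge;
\item[(ii)] $a$ pairwise disjoint edges;
\item[(iii)] $b$ edges, any two of which share a vertex that lies in none of the other $b-2$.
\end{enumerate}
\end{theorem}

Two vertex sets {\it touch} if they intersect or are joined by an edge. The {\it blob graph} $G^\circ$ has a vertex for each non-empty set that induces a connected subgraph of $G$, and two such sets are adjacent if they touch.

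Let $X\subseteq V$. A triple $(u,v,w)$ with $uv,vw\in E$ is {\it marked by $X$} if some $x\in X$ is adjacent to $u$ but to neither $v$ nor $w$. The edge $uw$ may or may not be present. The vertices $u,v,w,x$ are necessarily distinct, and we regard the triple as a vertex of~$G^\circ$.

\begin{lemma}\label{l-marked}
If $G$ is $(sP_2+P_4)$-free, then an independent set of $G^\circ$ contains at most $(s+1)|X|$ triples marked by $X$.
\end{lemma}

\begin{proof}
Otherwise one vertex $x\in X$ marks $s+2$ triples $(u_t,v_t,w_t)$, no two of which touch. The path $u_2xu_1v_1$ and the edges $v_tw_t$ for $3\leq t\leq s+2$ then form an induced $sP_2+P_4$. \qed
\end{proof}

\section{The Algorithm}\label{s-poly}

In this section $s\geq 1$ is fixed, $G=(V,E)$ is an $(sP_2+P_4)$-free graph with no clique of size~$6$, and all lists are subsets of $[5]$. For a list assignment $L$ and a colour $c$, let $V_c=\{v\in V \mid c\in L(v)\}$. We call $L$ {\it plain} if every $G[V_c]$ is $P_4$-free.

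A {\it $c$-blob} is the vertex set of a component of $G[V_c]$. From now on, a {\it blob} is a set that is a $c$-blob for at least one colour~$c$. For a blob $B$ we put
\[T(B)=\{c\in[5] \mid B \text{ is a $c$-blob}\}.\]
The sets $T(B)$ of the blobs that contain a vertex $v$ partition $L(v)$. We consider two kinds of obstacle.
\begin{itemize}
\item A {\it clash} is a pair of distinct blobs $B,B'$ such that $G[B\cap B']$ has an edge.
\item A {\it twist} is a triple $(u,v,w)$ with $uv,vw\in E$ such that $L(u)$, $L(v)$ and $L(w)$ pairwise intersect, but no colour lies in all three.
\end{itemize}
If $L$ has no clash, then
\begin{equation}\label{e-label}
L(u)\cap L(v)=T(B)\quad\text{for every blob $B$ and every edge $uv$ of $G[B]$.}
\end{equation}
Indeed, for $c\in L(u)\cap L(v)$, the $c$-blob containing $u$ and $v$ must equal $B$.

We first guess a plain list assignment. We then remove all clashes and twists by a constant number of branching steps, and we solve what remains with {\sc $2$-Satisfiability}.

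\subsection{Guessing the Initial Lists}\label{s-init}

In Sections~\ref{s-init} and~\ref{s-clean} we assume that $G$ is $5$-colourable. We fix a $5$-colouring and extend its colour classes to maximal independent sets $I_1,\ldots,I_5$. These cover $V$ and may overlap. For a list assignment $L$ and a set $X\subseteq V$, the pair $(L,X)$ is {\it good} if
\begin{enumerate}
\item[(G1)] $I_c\subseteq V_c$ for every colour $c$;
\item[(G2)] $L$ is plain; and
\item[(G3)] for every colour $c$, every $u\notin V_c$ and every edge $vw$ of $G[V_c]$, some vertex of $X$ is adjacent to $u$ but to neither $v$ nor $w$.
\end{enumerate}
By (G1), $G$ has an $L$-colouring. Condition (G3) says that a missing colour always has a cause within the graph. It is here that we use the absence of lists in the input.

Enclosing independent sets in simpler induced subgraphs is a known technique (see, for example,~\cite{GLMN26}). The use of Theorem~\ref{t-dsw} for colouring problems is due to Chudnovsky et al.~\cite{CHSZ21}.

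\begin{lemma}\label{l-init}
There are a constant $N_0$, depending only on $s$, and sets $A_c,Q_c\subseteq V$ $(c\in[5])$ of size at most $N_0$ with the following property. Define $L$ by
\begin{equation}\label{e-init}
V_c=\{v\in V \mid N(v)\cap A_c=\emptyset \text{ and } |N(v)\cap Q_c|\leq 1\},
\end{equation}
and let $X=\bigcup_c (A_c\cup Q_c)$. Then $(L,X)$ is good.
\end{lemma}

\begin{proof}
We treat each colour $c$ separately. Consider the hypergraph with edges $N(q)\cap I_c$ for $q\in V\setminus I_c$. These are non-empty, as $I_c$ is maximal. Apply Theorem~\ref{t-dsw} with $a=5(s+4)$ and $b=5(2s+3)$.

\medskip
\noindent
{\bf Case 1.} Outcome (i) holds.\\
Let $A_c\subseteq I_c$ be the set that meets every edge, and let $Q_c=\emptyset$. Then $V_c=I_c$. As $G[V_c]$ has no edges, (G1)--(G3) hold for $c$.

\medskip
\noindent
{\bf Case 2.} Outcome (ii) holds.\\
As $G$ is $5$-colourable, there is an independent set $Q_c=\{q_1,\ldots,q_{s+4}\}\subseteq V\setminus I_c$ such that no vertex of $I_c$ has two neighbours in $Q_c$. Choose $a_t\in N(q_t)\cap I_c$ for each $t$, and let $A_c=\{a_1,\ldots,a_{s+4}\}$. The edges $a_tq_t$ form an induced $(s+4)P_2$, and (G1) holds.

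The set $Q_c$ is disjoint from $V_c$, and the vertices of $A_c$ are isolated in $G[V_c]$. So an induced $P_4$ of $G[V_c]$ would avoid $A_c\cup Q_c$. It would have no neighbour in $A_c$ and at most four in $Q_c$, and so it would form an induced $sP_2+P_4$ with $s$ of the edges $a_tq_t$. This proves (G2).

For (G3), let $u\notin V_c$ and let $vw$ be an edge of $G[V_c]$. If $u$ has a neighbour in $A_c$, then this neighbour is as required. Otherwise $u$ has two neighbours in $Q_c$, say $q_1$ and $q_2$. Then $u\notin A_c\cup Q_c$, and $a_1q_1uq_2$ is an induced path. This path touches no edge $a_tq_t$ with $uq_t\notin E$, so there are fewer than $s$ such edges. Hence $u$ has at least five neighbours in $Q_c$, of which at most two are adjacent to $v$ or $w$.

\medskip
\noindent
{\bf Case 3.} Outcome (iii) holds.\\
Among the $b$ edges we find $m=2s+3$ that come from pairwise non-adjacent vertices $q_1,\ldots,q_m$. For $t<m$ choose $a_t\in I_c$ adjacent to $q_t$ and $q_{t+1}$ and to no other $q_h$. Then $q_1a_1q_2\cdots a_{m-1}q_m$ is an induced path on $4s+5$ vertices. As $sP_2+P_4\ssi P_{3s+4}$, this case does not occur. \qed
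\end{proof}

\subsection{Removing the Obstacles via the Blob Graph}\label{s-clean}

Let $L$ be plain and let $B$ be a blob with $|B|\geq 2$. By Theorem~\ref{t-cograph}, $B$ has at least two co-components, and it has at most five because $\omega(B)\leq 5$. To {\it split} $B$, we choose for every $c\in T(B)$ a co-component $B_c$ of $B$ and remove $c$ from the lists of all vertices of $B\setminus B_c$. The same co-component may be chosen for several colours. The result is again plain.

The {\it children} of $B$ are the vertex sets of the components of the graphs $G[B_c]$. The following facts are immediate.
\begin{enumerate}
\item[(S1)] The blobs after the split are the children of $B$ and the old blobs other than~$B$.
\item[(S2)] Two children of $B$ are equal or disjoint.
\item[(S3)] Every child $D$ of $B$ satisfies $\omega(D)<\omega(B)$.
\end{enumerate}
By (S1), we can split the members of any set of blobs of size at least~$2$ one after another.

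\begin{lemma}\label{l-split}
Let $(L,X)$ be good and let $B$ be a blob with $|B|\geq 2$. Then $B$ can be split so that the resulting assignment $L'$ forms a good pair with some set $X'$ of size at most $|X|+10$.
\end{lemma}

\begin{proof}
For $c\in T(B)$, the independent set $I_c\cap B$ is contained in a co-component of $B$, which we take as $B_c$. This preserves (G1) and (G2). If $|B_c|=1$, add its vertex to $X$. Otherwise $G[B_c]$ is disconnected by Theorem~\ref{t-cograph}, and we add two vertices from different components of $G[B_c]$. Doing this for all $c\in T(B)$ gives~$X'$.

As lists only shrink, we need to check (G3) only for $c\in T(B)$ and $u\in B\setminus B_c$. Such a vertex $u$ is adjacent to the vertices added for $c$. Let $vw$ be an edge inside a $c$-blob of $L'$. If one vertex was added for $c$, then it is a $c$-blob of $L'$ by itself. If two were added, then they lie in different $c$-blobs of $L'$. In both cases an added vertex lies in a $c$-blob that does not contain $v$ and $w$, so it is adjacent to neither. \qed
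\end{proof}

In the next two proofs, every split is made as in Lemma~\ref{l-split} and $X$ is updated accordingly. A number is {\it bounded} if it is at most some function of $s$ and the initial size of $X$.

\begin{lemma}\label{l-clash}
Every good pair $(L,X)$ can be turned into a good pair with no clash by a bounded number of splits.
\end{lemma}

\begin{proof}
The {\it weight} of a clash $\{B,B'\}$ is $\omega(B)+\omega(B')\leq 10$. We work in rounds. In each round we take a maximal collection ${\cal M}$ of clashes such that no blob belongs to two of them, and we split all blobs that occur in ${\cal M}$.

We first show that $|{\cal M}|\leq 5(s+1)|X|$, where $X$ is taken at the start of the round. Let $\{B,B'\}\in{\cal M}$, named so that $B\not\subseteq B'$, and let $c\in T(B')$. Let $D$ be the vertex set of a component of $G[B\cap B']$ that has an edge. As $G[B]$ is connected and $D\neq B$, some $u\in B\setminus D$ has a neighbour $v\in D$. Let $w$ be a neighbour of $v$ in~$D$. By the choice of $D$ we have $u\notin B'$. As $B'$ is a $c$-blob containing a neighbour of $u$, it follows that $u\notin V_c$. By (G3), the triple $(u,v,w)$ is marked by $X$, and it lies in~$B$.

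We have thus found marked triples in $|{\cal M}|$ distinct blobs. At least a fifth of these blobs are $j$-blobs for one colour~$j$. Distinct $j$-blobs do not touch, so Lemma~\ref{l-marked} gives the bound.

Next consider the effect of splitting a blob $B$. By (S2), two children of $B$ do not clash. If a child $D$ clashes with an old blob $B'\neq B$, then $\{B,B'\}$ was a clash, and by (S3) it had larger weight. So by (S1), every clash after the split either is an old clash not involving $B$ or has smaller weight than some old clash.

By maximality, every clash present at the start of a round involves a blob that is split in that round. Hence each round lowers the maximum weight of a clash. There are at most ten rounds, each with a bounded number of splits. \qed
\end{proof}

\begin{lemma}\label{l-twist}
Every good pair $(L,X)$ with no clash can be turned into a good pair with no clash and no twist by a bounded number of splits.
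\end{lemma}

\begin{proof}
We saw in the previous proof that a split creates no clash if there was none. We claim that it then creates no twist either.

Let $L'$ arise from $L$ by splitting $B$, and suppose that $(u,v,w)$ is a twist for $L'$ but not for $L$. Then $L(u)$, $L(v)$ and $L(w)$ have a common colour, so $u,v,w$ lie in one blob $D$ of $L$. Choose $c\in L'(u)\cap L'(v)$ and $c'\in L'(v)\cap L'(w)$. By~\eqref{e-label}, both colours are in $T(D)$. If $D\neq B$, then $w$ keeps the colour $c$, as its $c$-blob is not split. If $D=B$, then $v\in B_c\cap B_{c'}$, so $B_c=B_{c'}$ and again $w$ keeps $c$. Thus $c$ lies in all three new lists, a contradiction.

The {\it weight} of a twist is the sum, over its three vertices $z$ and all $c\in L(z)$, of $\omega(D)$, where $D$ is the $c$-blob containing $z$. It is at most $75$. By (S1) and (S3), no split increases it, and splitting a blob that meets the twist decreases it.

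Again we work in rounds. Call a blob {\it non-trivial} if it has at least two vertices. Every vertex of a twist lies in a non-trivial blob. In each round we take a maximal collection ${\cal M}$ of twists such that no non-trivial blob meets two of them. We then split the at most $15|{\cal M}|$ non-trivial blobs that meet a member of ${\cal M}$. By maximality, every twist meets one of these blobs. So every twist that survives the round loses weight, and there are at most $75$ rounds.

It remains to bound $|{\cal M}|$. Every twist $(u,v,w)$ is marked by $X$: apply (G3) to a colour of $L(v)\cap L(w)$, which is not in $L(u)$. Now take two members of ${\cal M}$ with the same ordered triple of lists. They share no vertex, as such a vertex would lie in a non-trivial blob. They are not joined by an edge either, as its ends would have intersecting lists and so would lie in a common blob. There are at most $2^{15}$ triples of lists, so Lemma~\ref{l-marked} gives $|{\cal M}|\leq 2^{15}(s+1)|X|$. \qed
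\end{proof}

\subsection{Reducing to 2-Satisfiability}

It is well known that lists of size at most~$2$ can be handled by {\sc $2$-Satisfiability} (see~\cite{Ed86}). Our lists may be larger. However, if each vertex selects a blob instead of a colour, then only two choices remain. This step needs that there are at most five colours.

\begin{lemma}\label{l-2sat}
If $L$ is plain and has no clash and no twist, then we can decide in polynomial time whether $G$ has an $L$-colouring.
\end{lemma}

\begin{proof}
We start with the following observation.
\begin{enumerate}
\item[($*$)] If $B$ and $B'$ are distinct blobs containing $v$, and $u\in B$ and $w\in B'$ are neighbours of $v$, then $L(u)\cap L(w)=\emptyset$.
\end{enumerate}
Indeed, by~\eqref{e-label} the sets $L(u)\cap L(v)=T(B)$ and $L(v)\cap L(w)=T(B')$ are non-empty and disjoint. If $L(u)$ met $L(w)$, then $(u,v,w)$ would be a twist.

We define the {\it options} of a vertex $v$. If $\{v\}$ is a blob, then it is the only option of~$v$. Otherwise the options of $v$ are the blobs $B\ni v$ such that every neighbour of $v$ in $B$ has a list of size at least~$2$.

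\medskip
\noindent
{\it Claim 1. $G$ has an $L$-colouring if and only if every vertex can select one of its options so that no blob $B$ is selected by all vertices of a clique of size $|T(B)|+1$.}

\medskip
\noindent
Let $f$ be an $L$-colouring. A vertex $v$ selects $\{v\}$ if this is a blob. Otherwise it selects the $f(v)$-blob containing it. This is an option, because the list of a neighbour $u$ of $v$ in that blob contains both $f(v)$ and $f(u)$. The vertices that select a blob $B$ with $|B|\geq 2$ are coloured from $T(B)$, so they include no clique of size $|T(B)|+1$. For $|B|=1$ there is no such clique.

Conversely, take such a selection. By Theorem~\ref{t-cograph}, for each blob $B$ we can properly colour the vertices that select $B$ with the colours of $T(B)$. If two adjacent vertices received the same colour $c$, then both selected the one $c$-blob that contains them, which is impossible. This proves Claim~1.

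\medskip
\noindent
{\it Claim 2. Every vertex has at most two options.}

\medskip
\noindent
Suppose that $v$ has three. In each of them $v$ has a neighbour with a list of size at least~$2$. By~($*$) these three lists are pairwise disjoint, which requires six colours. This proves Claim~2.

\medskip
\noindent
{\it Claim 3. Let $K$ be a clique of size $|T(B)|+1$ whose vertices all have $B$ as an option. Then at most two vertices of $K$ have a second option.}

\medskip
\noindent
Suppose that $v_1,v_2,v_3\in K$ each have a second option. Then $|T(B)|\geq 2$. The lists $L(v_2)$ and $L(v_3)$ properly contain $T(B)$, and by~\eqref{e-label} their intersection is $T(B)$. Hence $|L(v_2)\cup L(v_3)|\geq 4$. In its second option, $v_1$ has a neighbour $u$ with $|L(u)|\geq 2$. By~($*$) applied at $v_1$, the list $L(u)$ is disjoint from $L(v_2)\cup L(v_3)$. This again requires six colours, which proves Claim~3.

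\medskip
\noindent
If some vertex has no option, we answer no. Otherwise, by Claim~2, a selection is described by one Boolean variable for each vertex with two options. For every $B$ and $K$ as in Claim~3 we write a clause stating that some vertex of $K$ with two options does not select~$B$. As $|K|\leq 6$, there are polynomially many clauses. By Claim~3 each has at most two literals; an empty clause makes the formula unsatisfiable. By Claim~1 the formula is satisfiable if and only if $G$ has an $L$-colouring, and we can test this in polynomial time~\cite{APT79}. \qed
\end{proof}

We now put the three steps together.

\begin{lemma}\label{l-poly}
For every $s\geq 1$, {\sc $5$-Colouring} is polynomial-time solvable on $(sP_2+P_4)$-free graphs.
\end{lemma}

\begin{proof}
Let $G$ have $n$ vertices. If $G$ has a clique of size~$6$, we answer no. Let $N_0$ be as in Lemma~\ref{l-init}. Let $N_1$ bound the total number of splits in Lemmas~\ref{l-clash} and~\ref{l-twist} when we start with $|X|\leq 10N_0$. Both constants depend only on~$s$.

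We enumerate all choices of sets $A_c,Q_c$ $(c\in[5])$ of size at most $N_0$ and keep those for which~\eqref{e-init} defines a plain assignment. For each of these we enumerate all sequences of at most $N_1$ splits. There are at most $5n$ blobs at any time, and each can be split in at most $5^5$ ways. So we obtain $O(n^{10N_0+N_1})$ plain assignments. To each one that has no clash and no twist we apply Lemma~\ref{l-2sat}. We answer yes if and only if one of them admits a colouring.

A positive answer is correct, as every $L$-colouring is a $5$-colouring. Conversely, let $G$ be $5$-colourable. By Lemmas~\ref{l-init}, \ref{l-clash} and~\ref{l-twist}, one of the enumerated assignments $L$ has no clash and no twist and belongs to a good pair. By (G1), $G$ has an $L$-colouring, so we answer yes. \qed
\end{proof}

\noindent
{\bf Remark 1.} Adding a vertex adjacent to all others raises the chromatic number by one and preserves $(sP_2+P_4)$-freeness. Hence {\sc $4$-Colouring} is also polynomial-time solvable on $(sP_2+P_4)$-free graphs. We know of no earlier proof of this, even for $s=1$.

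\section{NP-Completeness Results}\label{s-np}

Membership in \NP\ is clear, so we only prove hardness. Call a CNF formula {\it special} if each of its clauses has one of the forms
\[(p\vee q\vee\neg r),\qquad (p\vee q),\qquad (\neg p\vee\neg q),\]
where $p,q,r$ are variables. Deciding whether a special formula is satisfiable is \NP-complete. To see this, take an instance of {\sc $3$-Satisfiability} and introduce a variable $p_\ell$ for each literal $\ell$. The clauses $(p_\ell\vee p_{\bar\ell})$ and $(\neg p_\ell\vee\neg p_{\bar\ell})$ force complementary literals to get opposite values. A clause $(\ell_1\vee\ell_2\vee\ell_3)$ then becomes $(p_{\ell_1}\vee p_{\ell_2}\vee\neg p_{\bar\ell_3})$.

Both reductions first build a graph with lists, which we write without brackets, so that $14$ stands for $\{1,4\}$. Next we add some edges between vertices with disjoint lists. Such edges do not affect list colourability, a device also used in~\cite{CGKP15}. Finally we add a {\it palette}: a clique $K=\{c_1,\ldots,c_k\}$ in which $c_i$ is joined to every vertex outside $K$ whose list does not contain~$i$. We may assume that a $k$-colouring gives $c_i$ the colour~$i$. So the final graph is $k$-colourable if and only if the first one is colourable from its lists.

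\subsection{Five Colours}

\begin{lemma}\label{l-hard5}
{\sc $5$-Colouring} is \NP-complete on $(P_3+P_4)$-free graphs.
\end{lemma}

\begin{proof}
Let $\Phi$ be a special formula. Each variable is a vertex with list $45$, where colour $5$ means true. Each clause gets its own new vertices, as follows.
\begin{itemize}
\item For $(p\vee q\vee\neg r)$, take vertices $d,b,b',a$ with lists $123,14,24,35$, respectively, and the paths $pbd$, $qb'd$ and $rad$.
\item For $(p\vee q)$, do the same, but omit $a$ and give $d$ the list $12$.
\item For $(\neg p\vee\neg q)$, take a path $p\,a\,z\,b\,b'z'a'q$ whose inner vertices have lists $35,13,14,24,23,35$, in this order. Add the edges $zb'$ and $bz'$, which join vertices with disjoint lists.
\end{itemize}

In the first gadget, $b$, $b'$ and $a$ can always take the colours $1$, $2$ and $3$ as far as $p,q,r$ are concerned. Each is forced to do so exactly when its literal is false. So the gadget can be coloured if and only if the clause is satisfied, and the same holds for the second gadget.

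In the third gadget, if $p$ is true, then the inner vertices are forced to take the colours $3,1,4,2,3,5$, and so $q$ is false. These colours can be used whenever $q$ is false, and the colours $5,3,1,4,2,3$ can be used whenever $p$ is false. Hence the graph is colourable from its lists if and only if $\Phi$ is satisfiable.

Add a palette $K=\{c_1,\ldots,c_5\}$ and partition the vertices into four sets:
\begin{itemize}
\item $Y$ consists of $c_4$, $c_5$ and the variables;
\item $Z$ consists of $c_1,c_2,c_3$ and the vertices with list $123$, $12$, $13$ or $23$;
\item $A$ consists of the vertices with list $35$;
\item $B$ consists of the vertices with list $14$ or $24$.
\end{itemize}
Make $Y$ complete to $Z$, and make $A$ complete to $B$. Every new edge joins vertices with disjoint lists. So the resulting graph $G$ is $5$-colourable if and only if $\Phi$ is satisfiable.

Suppose that $G$ has an induced $P_3+P_4$ with vertex set $W$. Let $F$ and $F'$ be its two paths, in either order. Note that $A$, $Y\setminus K$ and $Z\setminus K$ are independent, and that $G[B]$ has maximum degree at most~$1$.

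\medskip
\noindent
{\bf Case 1.} $W$ meets both $A$ and $B$.\\
As $A$ is complete to $B$, one path, say $F$, meets both sets, and $F'$ lies in $Y\cup Z$. The vertices $c_1,c_2,c_4$ are complete to $A$, and $c_3,c_5$ are complete to $B$. So $F'$ lies in the complete bipartite graph $G[(Y\cup Z)\setminus K]$ and meets both of its sides. It follows that $F$ lies in $A\cup B$. But $G[(Y\cup Z)\setminus K]$ and $G[A\cup B]$ are both $P_4$-free, a contradiction.

\medskip
\noindent
{\bf Case 2.} $W$ meets both $Y$ and $Z$.\\
Then one path meets both sets, and the other lies in $A\cup B$. Neither $G[A]$ nor $G[B]$ contains a $P_3$, so we are in Case~1.

\medskip
\noindent
{\bf Case 3.} $W\subseteq Y\cup A$ or $W\subseteq Y\cup B$.\\
Let $c=c_4$ in the first situation and $c=c_5$ in the second. Deleting $c$ from $G[Y\cup A]$ or $G[Y\cup B]$, respectively, leaves a disjoint union of stars, which is $P_4$-free. So $c$ lies on one of the paths. The other path then consists of variables only, although these are pairwise non-adjacent.

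\medskip
\noindent
{\bf Case 4.} $W\subseteq Z\cup A$ or $W\subseteq Z\cup B$.\\
The graph $G[(Z\cup A)\setminus K]$ has maximum degree at most~$1$. Each component of $G[(Z\cup B)\setminus K]$ is a path $bdb'$ or a $K_4$ minus an edge on $\{z,b,b',z'\}$. Both graphs are $P_4$-free, so one of the paths contains some $c_i$ with $i\leq 3$. The other path then consists of vertices outside $K$ whose lists contain $i$. For each $i\leq 3$ these vertices induce a graph of maximum degree at most~$1$, a contradiction.

\medskip
\noindent
The four cases cover all possibilities, so $G$ is $(P_3+P_4)$-free. \qed
\end{proof}

\subsection{Six or More Colours}

\begin{lemma}\label{l-hard6}
For every $k\geq 6$, {\sc $k$-Colouring} is \NP-complete on $(P_2+P_4)$-free graphs.
\end{lemma}

\begin{proof}
By the observation in Remark~1 we may assume that $k=6$. Let $\Phi$ be a special formula. Each variable is a vertex with list $25$, where colour $2$ means true. Each clause gets its own new vertices.
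\begin{itemize}
\item For $(p\vee q\vee\neg r)$, take a vertex $d$ with list $123$ and join it to $r$. Add a path from $p$ to $d$ whose two inner vertices have lists $45,14$, and a path from $q$ to $d$ whose two inner vertices have lists $56,36$, in these orders.
\item For $(p\vee q)$, take the same two paths to a vertex $d$ with list $13$.
\item For $(\neg p\vee\neg q)$, take a path from $p$ to $q$ whose inner vertices have lists $12,14,45,56,36,23$, in this order.
\end{itemize}
We call the edges introduced so far {\it gadget edges}.

In the first gadget, the colours $1$, $3$ and $2$ are unavailable for $d$ exactly when $p$ is false, $q$ is false and $r$ is true, respectively. The second gadget works in the same way. In the third, if $p$ is true, then the inner vertices are forced to take the colours $1,4,5,6,3,2$, and so $q$ is false. These colours can be used whenever $q$ is false, and the colours $2,1,4,5,6,3$ can be used whenever $p$ is false.

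Join every two vertices with disjoint lists, and add a palette in which $c_i$ is given the list $\{i\}$. The resulting graph $G$ is $6$-colourable if and only if $\Phi$ is satisfiable. Two vertices of $G$ are adjacent exactly when their lists are disjoint or they form a gadget edge. For each colour $i$, the set $V_i$ of vertices whose lists contain $i$ induces a disjoint union of stars.

Let $uv$ be an edge, and let $W$ be the set of vertices adjacent to neither $u$ nor~$v$. The list of every vertex of $W$ meets both $L(u)$ and $L(v)$. We must show that $G[W]$ is $P_4$-free. If $u$ or $v$ is some $c_i$, then $W\subseteq V_i$ and we are done. So assume otherwise, and call the lists $123,12,13,23$ {\it low}.

\medskip
\noindent
{\bf Case 1.} $uv$ is a gadget edge.\\
Then $L(u)\cap L(v)=\{i\}$ for some $i$, and at most one of the two lists is low. Suppose that a vertex of $W$ does not have $i$ in its list. Then its list contains distinct colours $j\in L(u)\setminus\{i\}$ and $j'\in L(v)\setminus\{i\}$. So any two of $i,j,j'$ occur together in a list. The pairs that occur together in a list are $12,13,23,14,45,25,56,36$, and hence $\{i,j,j'\}=\{1,2,3\}$. Then both $L(u)$ and $L(v)$ are low, a contradiction. Thus $W\subseteq V_i$.

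\medskip
\noindent
{\bf Case 2.} $L(u)\cap L(v)=\emptyset$.\\
The table shows all possibilities, up to exchanging $u$ and $v$, together with the lists that can occur in $W$.
\[
\begin{array}{c|c|c}
L(u) & L(v) & \text{lists in } W\\ \hline
\text{low} & 14,\ 25 \text{ or } 36 & \text{low}\\
\text{low} & 45 & 14,\ 25\\
\text{low} & 56 & 25,\ 36\\
14 & 25 & \text{low},\ 45\\
25 & 36 & \text{low},\ 56\\
14 & 36 & \text{low}\\
14 & 56 & 45\\
36 & 45 & 56
\end{array}
\]
The vertices with low lists form an independent set, and so do the vertices with any one given list. Where the last column has two entries, the corresponding lists are disjoint. So $G[W]$ is edgeless or complete bipartite, and hence $P_4$-free. \qed
\end{proof}

\section{The Proofs of Theorems~\ref{t-five} and~\ref{t-six}}\label{s-proofs}

\noindent
{\bf Theorem~\ref{t-five} (restated).}
{\it {\sc $5$-Colouring} on $H$-free graphs is polynomial-time solvable if $H\ssi sP_1+P_5$, $H\ssi sP_3$ or $H\ssi sP_2+P_4$ for some $s\geq 0$. For every other graph $H$ it is \NP-complete.}

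\begin{proof}
The tractable cases follow from Theorem~\ref{t-known}(a) and Lemma~\ref{l-poly}. Let $H$ be any other graph. If $H$ is not a linear forest, then it contains a cycle or an induced $K_{1,3}$, and Theorem~\ref{t-known}(b) applies. So let $H$ be a linear forest whose largest component has $t$ vertices. As $H\not\ssi sP_3$ for all $s$, we have $t\geq 4$.

If $t\geq 6$, then $P_6\ssi H$. If $t=5$, then some other component has an edge, so $P_2+P_5\ssi H$. Theorem~\ref{t-known}(b) covers both cases. If $t=4$, then some other component has at least three vertices, as $H\not\ssi sP_2+P_4$ for all $s$. So $P_3+P_4\ssi H$, and Lemma~\ref{l-hard5} applies. \qed
\end{proof}

\noindent
{\bf Theorem~\ref{t-six} (restated).}
{\it Let $k\geq 6$. {\sc $k$-Colouring} on $H$-free graphs is polynomial-time solvable if $H\ssi sP_1+P_5$ or $H\ssi sP_3$ for some $s\geq 0$. For every other graph $H$ it is \NP-complete.}

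\begin{proof}
As in the previous proof, Theorem~\ref{t-known} settles everything except the linear forests $H$ whose largest component is a $P_4$ and that are induced subgraphs of no $sP_1+P_5$. In such a forest some other component has an edge. So $P_2+P_4\ssi H$, and Lemma~\ref{l-hard6} applies. \qed
\end{proof}

\section{Future Work}\label{s-con}

Our dichotomies do not extend to $k\leq 4$. For four colours, Remark~1 and Lemma~\ref{l-hard5} point to the next cases: is {\sc $4$-Colouring} polynomial-time solvable on $(sP_3+P_4)$-free graphs, or even on $sP_4$-free graphs? Lemma~\ref{l-marked} fails for these classes, so more obstacles would have to be tolerated in the final step.

Our algorithm depends on (G3), which need not hold when lists are part of the input. For five colours this cannot be avoided~\cite{CGKP15}, but we do not know the complexity of {\sc List $4$-Colouring} on $(sP_2+P_4)$-free graphs.

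Finally, the exponent in Lemma~\ref{l-poly} is very large, and we made no attempt to reduce it. An algorithm of small degree for $(P_2+P_4)$-free graphs would be of interest.

\end{document}
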